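\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fl}{\mathbb F_\ell}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[The true dimension of Goppa codes]
{The true dimension of irreducible Goppa codes of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial of degree $t$ over a field with $q=\ell^m$ elements defines a
Goppa code over $\fl$ by means of $mt$ parity checks. For irreducible
polynomials and codes of length $q$, Weil's bound shows that these checks are
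independent when $t$ is at most about $\frac12\sqrt q$. We prove that they are
independent for almost all irreducible polynomials of every degree up to
$q\exp(-3\sqrt{\log q})$, and that the dual code almost always has linear
minimum distance when $t\le q^{1-\epsilon}$. As an application, a Goppa code of
length $n$ and any fixed rate, with random support and random irreducible
polynomial, has dimension exactly $n-mt$ with probability tending to one,
already over fields of size $n^{1+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fl$ be a fixed finite field of characteristic $p$, and let $\fq$ be its
extension of degree $m$. Take a subset $L\subseteq\fq$ with $n$ elements and a
monic squarefree polynomial $G\in\fq[x]$ of degree $t$ without roots in $\fq$.
The Goppa code \cite{Goppa} with support $L$ and polynomial $G$ is
$$
\Gamma(L,G)=\Big\{c\in\fl^{\,L}:\ \sum_{a\in L}\frac{c_a}{x-a}\equiv0
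\bmod G\Big\}\;.
$$
The congruence amounts to $mt$ linear equations over $\fl$, so that
\begin{equation}\label{goppa bound}
\dim\Gamma(L,G)\ge n-mt\;.
\end{equation}
To find the true dimension is an old problem, posed by MacWilliams and Sloane
together with that of the true minimum distance
\cite[Research Problem 12.1]{MS}; see \cite{DCCXL} for a recent account.

The case of most interest is that of a random irreducible $G$, which is how the
key of McEliece's cryptosystem \cite{McE} is chosen. For $t\ge2$, let $\II_t$
be the set of monic irreducible polynomials of degree $t$ in $\fq[x]$. It has
about $q^t/t$ elements, and we give each of them the same probability. One
expects equality in \eqref{goppa bound} for almost all $G\in\II_t$, and this
is routinely assumed in the study of the cryptosystem, cf.\ \cite[\S2]{MT}.

Van der Vlugt \cite{vdV1,vdV2} and Moreno and Moreno \cite{MM} applied the
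Weil--Bombieri bound for exponential sums to Goppa codes and their duals. For
$L=\fq$ this gives equality in \eqref{goppa bound}, and a lower bound for the
minimum distance of the dual code, whenever
\begin{equation}\label{weil range}
2t-2<\frac{q+1}{\sqrt q}\;;
\end{equation}
see also \cite{Rodier,CX}. In larger degree the dimension has been found for
special polynomials related to subfields, where it exceeds $n-mt$, see
\cite{Veron1,Veron2,BS}. As far as we know, equality for a typical irreducible
$G$ has been established only when $t=O(\sqrt q)$, while the question makes
sense up to $t=q/m$.

We pass from $\sqrt q$ to $q^{1-o(1)}$. The main result is:

\begin{thm}\label{main}
Let $r\ge2$ and $M\ge2$ be integers, and suppose that
\begin{equation}\label{range}
2\le t\le\frac{q^{1-1/r}}{p^2r(2M)^r}\;.
\end{equation}
Then for all $G\in\II_t$, with at most $q^{\lceil 2t/M\rceil}$ exceptions,
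$$\dim\Gamma(\fq,G)=q-mt$$
and the dual of $\Gamma(\fq,G)$ has minimum distance at least
$q/(p^2(2M)^r)$. Every exceptional $G$ divides a nonzero polynomial of degree
less than $q$ with at most $\lceil2t/M\rceil$ terms.
\end{thm}

Taking $M=4$ and choosing $r$ suitably gives

\begin{cor}\label{almost all}
Let $q$ be sufficiently large in terms of $p$, and let
$$2\le t\le q\,e^{-3\sqrt{\log q}}\;.$$
With probability at least $1-2tq^{-\lfloor t/2\rfloor}$, the code
$\Gamma(\fq,G)$ has dimension $q-mt$ and its dual has minimum distance at
least $q\,e^{-\frac32\sqrt{\log q}}$.

If $0<\epsilon<1$ is fixed, $2\le t\le q^{1-\epsilon}$ and $q$ is large in
terms of $p$ and $\epsilon$, then with at least the same probability the dual
has minimum distance $\gg_{p,\epsilon}q$.
\end{cor}

Some hypothesis on $G$ is needed soon after \eqref{weil range} fails. For
instance, let $m$ be even, $Q=\sqrt q$, and $G=g(x^{Q+1})$, where
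$g\in\FF_Q[z]$ is monic and irreducible of degree at least two. Then $G$ is
squarefree and has no roots in $\fq$, but the inequality \eqref{goppa bound}
is strict, see \S\ref{sec:dual}. In the other direction, we give in
\S\ref{sec:explicit} an explicit squarefree $G$ with equality in
\eqref{goppa bound} for every even degree in the range of
Corollary~\ref{almost all}.

Weil's bound is trivial for most of these degrees, and the proof does not use
it. We bound the weight of a dual word from below by the rank of a matrix of
its power sums, a classical device in coding theory \cite{vLW,FR}. We cut the
trace into blocks of consecutive Frobenius powers, and index the matrix by
exponents which can be added without carrying from one block to the next. The
matrix then becomes a sum of pieces of Hankel matrices, one for each block.
The longest block has larger rank than all the others together, provided that
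a fixed set of monomials spans $\fq[x]/(G)$, and this last condition can be
verified by averaging over $G$. Kaufman and Lovett \cite{KL} went past Weil's
range in another way, for sums of a polynomial of low degree and a sparse
polynomial; our functions are not of that form.

The method stops short of degrees $t\asymp q/\log q$, which correspond to
codes of length $q$ and fixed rate. There we can say only that the dimension
is almost always $q-mt+O(\log q)$, see \S\ref{sec:averaging}, and the exact
value remains open. Our results are asymptotic, and do not cover the numerical
parameters proposed for McEliece's system.

\subsection{Application: Codes with random support}

Shorter codes are obtained by choosing the support $L$ at random as well as
$G$. This allows us to treat all rates.

\begin{cor}\label{random support}
Let $2\le t\le q\,e^{-3\sqrt{\log q}}$ and $1\le n\le q$, and suppose that
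$$|n-mt|\ge e^{2\sqrt{\log q}}\;.$$
Choose $G\in\II_t$ and a subset $L\subseteq\fq$ of size $n$ uniformly and
independently. Then
$$\dim\Gamma(L,G)=\max(n-mt,0)$$
with probability $1-O_p(1/q)$.
\end{cor}

In particular, fix $0<R<1$ and let $n\to\infty$ with $mt\sim(1-R)n$. The
dimension is then almost always $n-mt$ for
$$n\,e^{4\sqrt{\log n}}\le q\le n^2\;,$$
whereas \eqref{weil range} requires $q\gg(n/\log n)^2$.

\section{Trace words and products of subspaces}

We collect here the known facts which are needed. A general reference for
Goppa codes is \cite[Chapter 12]{MS}. Throughout we assume $q\ge4$, and we put
$0^0=1$.

\subsection{}\label{sec:dual}
Write $\Tr$ for the trace from $\fq$ to $\fl$. We recall Delsarte's
description \cite{Delsarte} of the dual code. For $a\in\fq$,
$$
\frac1{x-a}\equiv-\frac1{G(a)}\cdot\frac{G(x)-G(a)}{x-a}\bmod G\;.
$$
The coefficients of $(G(x)-G(a))/(x-a)$ are monic polynomials in $a$ of
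degrees $0,1,\dots,t-1$. Hence $c\in\fl^{\,L}$ lies in $\Gamma(L,G)$ exactly
when $\sum_ac_ah(a)/G(a)=0$ for all $h\in\fq[x]$ of degree less than $t$. As
$h$ may be multiplied by any scalar in $\fq$, it is equivalent to ask that the
traces of all these sums vanish. The dual code therefore consists of the words
$$\Big(\Tr\frac{h(a)}{G(a)}\Big)_{a\in L},\qquad\deg h<t\;.$$
The polynomials $h$ form a space of dimension $mt$ over $\fl$. Setting
$$
\KK(L,G):=\Big\{h:\ \deg h<t,\ \ \Tr\frac{h(a)}{G(a)}=0
\mbox{ for all }a\in L\Big\}
$$
we obtain
\begin{equation}\label{dimension formula}
\dim\Gamma(L,G)=n-mt+\dim\KK(L,G)\;,
\end{equation}
the dimensions being taken over $\fl$.

In the example $G=g(x^{Q+1})$ of the introduction, all values of $G$ on $\fq$
lie in $\FF_Q^*$. Thus $\KK(L,G)$ contains the $Q$ constants $\theta$ with
$\theta+\theta^Q=0$.

\subsection{}
Let $K$ be a finite extension field of $\fq$. For $\fq$-subspaces
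$V,W\subseteq K$, denote by $VW$ the span of all products $vw$, and define
$V^M$ accordingly. The stabilizer $\{z\in K:zV\subseteq V\}$ of a nonzero
subspace $V$ is a subfield containing $\fq$. Hou, Leung and Xiang \cite{HLX}
proved the following analogue of Kneser's addition theorem: if $V,W\neq0$ and
$H$ is the stabilizer of $VW$, then
\begin{equation}\label{kneser}
\dim VW\ge\dim V+\dim W-\dim H\;,
\end{equation}
with dimensions over $\fq$. We need a standard consequence.

\begin{lem}\label{growth}
Suppose that $V$ contains $1$ and generates the field $K$ over $\fq$. If
$V^M\ne K$, then
$$\dim V<\frac2M\dim K\;.$$
\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $V^M$ and put $W=HV$, so that $W^M=V^M$. For
$1\le j\le M$ the stabilizer of $W^j$ contains $H$ and stabilizes $W^M$, and
so equals $H$. Repeated use of \eqref{kneser} gives
$$\dim V^M\ge M\dim W-(M-1)\dim H\;.$$
If $W=H$ then $V\subseteq H$, whence $H=K$ and $V^M=K$, contrary to
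assumption. Thus $W$ is a vector space over $H$ which properly contains $H$,
and $\dim W\ge2\dim H$. It follows that
$\dim K>\frac{M+1}2\dim W\ge\frac M2\dim V$.
\end{proof}

\section{The ensemble $\II_t$}

\subsection{Averaging over $\II_t$}\label{sec:averaging}
Fewer than $2q^{t/2}\le q^t/2$ elements of $\FF_{q^t}$ fail to generate it
over $\fq$. Therefore
\begin{equation}\label{size}
\#\II_t\ge\frac{q^t}{2t}\;.
\end{equation}
We write $\ave{\,\cdot\,}$ for the mean over $G\in\II_t$. All our averages
rest on the remark that a nonzero polynomial of degree $d$ has at most $d/t$
divisors in $\II_t$. The same remark is behind the classical proof that Goppa
codes meet the Gilbert--Varshamov bound \cite[Chapter 12]{MS}.

\begin{lem}\label{averages}
i) Let $F\subseteq\{0,\dots,q-1\}$ have $N$ elements. At most $q^N$
polynomials $G\in\II_t$ divide a nonzero polynomial of the form
$\sum_{e\in F}c_ex^e$ with $c_e\in\fq$.

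ii) For every $L\subseteq\fq$ with $n$ elements,
$$\ave{\#\Gamma(L,G)}\le1+2n\,\ell^{\,n-mt}\;.$$
\end{lem}

\begin{proof}
In (i) there are $(q^N-1)/(q-1)$ polynomials up to scalar multiples. Each has
at most $q/t\le q-1$ divisors in $\II_t$.

For (ii), let $c\in\fl^{\,L}$ be nonzero. Then
$$\sum_{a\in L}\frac{c_a}{x-a}=\frac{P_c(x)}{\prod_{a\in L}(x-a)}$$
with $P_c\ne0$ and $\deg P_c<n$, and $c\in\Gamma(L,G)$ if and only if
$G\mid P_c$. By \eqref{size}, this has probability at most
$2n/q^t=2n\ell^{-mt}$. Now sum over $c$.
\end{proof}

If $n\ge mt$, then part (ii) and \eqref{dimension formula} give
\begin{equation}\label{mean kernel}
\ave{\#\KK(L,G)}\le1+2n\;.
\end{equation}
By Markov's inequality, the dimension of $\Gamma(L,G)$ is at most
$n-mt+2\log_\ell n$ with probability $1-O(1/n)$. This direct average is too
weak to give any upper bound less than one for the probability that
$\KK(L,G)\ne0$.

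\subsection{Exponents with restricted digits}\label{sec:digits}
Write $q=p^\nu$, and fix a decomposition
\begin{equation}\label{partition}
\nu=s_0+s_1+\dots+s_k
\end{equation}
into positive integers, with $k\ge1$. It cuts the $\nu$ digit positions in
base $p$ into blocks, the $i$-th of which has length $s_i$ and starts at
$$b_i:=s_0+\dots+s_{i-1},\qquad b_0:=0\;.$$
For an integer $M\ge1$ set
$$
E_M:=\Big\{\sum_{i=1}^ke_i\,p^{b_i-s_0}:\ e_i\in\mathbb Z,\ \
0\le e_i\le\frac{p^{s_i}-1}{2M}\Big\}\;.
$$
All elements of $E_M$ are less than $q/2$, and the sum of any $M$ of them lies
in $E_1$. There are $\lceil p^{s_i}/(2M)\rceil$ choices for $e_i$, and
different choices give different integers. Hence
\begin{equation}\label{size of E}
\#E_M\ge\frac{q}{p^{s_0}(2M)^k}\;.
\end{equation}

We call a polynomial $G$ \emph{regular}, with respect to \eqref{partition}, if
the monomials $x^e$, $e\in E_1$, span $\fq[x]/(G)$ over $\fq$. Every divisor
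of a regular polynomial is regular.

\subsection{The number of irregular polynomials}

\begin{prop}\label{irregular}
Let $M\ge2$, suppose that $\#E_M\ge t\ge2$, and put $N=\lceil2t/M\rceil$.
Then at most $q^N$ elements of $\II_t$ are irregular. Each of them divides a
nonzero polynomial of degree less than $q$ with at most $N$ terms.
\end{prop}

\begin{proof}
Since $N\le t$, we may fix a subset $F\subseteq E_M$ with $N$ elements,
independently of $G$. Let $G\in\II_t$ be irregular, and let $V$ be the span of
the $x^e$, $e\in E_M$, in the field $K=\fq[x]/(G)$.

We have $1\in V$. As $\#E_M\ge2$, the digit $e_i=1$ is allowed in some block,
and so $V$ contains $x^{p^j}$ for some $j\ge0$. This element generates $K$
over $\fq$, because $z\mapsto z^{p^j}$ is an automorphism of $K$ which maps
$\fq$ onto itself. Moreover $V^M$ is contained in the span of the $x^e$,
$e\in E_1$, and hence $V^M\ne K$.

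Lemma~\ref{growth} now gives $\dim V<2t/M\le N$. The monomials $x^e$,
$e\in F$, are therefore linearly dependent modulo $G$, and
Lemma~\ref{averages}(i) applies.
\end{proof}

\section{Power sums of rational functions}

For a rational function $\Phi\in\fq(x)$ without poles in $\fq$ and a
polynomial $P\in\fq[x]$, put
$$S(\Phi;P):=\sum_{a\in\fq}\Phi(a)P(a)\in\fq\;.$$

\subsection{Duality}
When $\deg P<q$, the residue theorem exchanges this sum over $\fq$ for a sum
over the poles of $\Phi$. We state this in terms of polynomials. For a monic
$B$ of positive degree and a class $R\in\fq[x]/(B)$, let $\lambda_B(R)$ be the
coefficient of $x^{\deg B-1}$ in the representative of $R$ of degree less than
$\deg B$.

\begin{lem}\label{duality}
Let $\Phi=A/B$, where $B$ is monic, of positive degree and without roots in
$\fq$, $\gcd(A,B)=1$ and $\deg A<\deg B$.

i) If $\deg P\le q-1$ then
$$S(\Phi;P)=\lambda_B\big(AP\,(x^q-x)^{-1}\big)\;.$$

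ii) Let $(P_e)$ be a finite family of polynomials of degree at most
$(q-1)/2$. The matrix $\big(S(\Phi;P_eP_{e'})\big)_{e,e'}$ has rank at most
$\deg B$. Equality holds if the $P_e$ span $\fq[x]/(B)$.
\end{lem}

\begin{proof}
The polynomial $x^q-x$ is prime to $B$ and has derivative $-1$. Expanding in
partial fractions,
$$
\frac{AP}{B\,(x^q-x)}=\frac RB-\sum_{a\in\fq}\frac{\Phi(a)P(a)}{x-a}\;,
$$
where $\deg R<\deg B$ and $R\equiv AP(x^q-x)^{-1}\bmod B$. The left side
vanishes at infinity to order at least two. Comparing coefficients of $1/x$ at
infinity gives $0=\lambda_B(R)-S(\Phi;P)$, which is (i).

The bilinear form $\lambda_B(PP')$ on $\fq[x]/(B)$ is nondegenerate, since a
nonzero $P$ of degree $d<\deg B$ pairs nontrivially with $x^{\deg B-1-d}$. As
$A(x^q-x)^{-1}$ is a unit modulo $B$, the form
$$(P,P')\mapsto\lambda_B\big(APP'(x^q-x)^{-1}\big)$$
is also nondegenerate. By (i), the matrix in (ii) is the Gram matrix of the
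classes of the $P_e$ with respect to this form, and (ii) follows.
\end{proof}

\subsection{Partial traces}
Let $G$ be monic and squarefree, of degree $t\ge1$ and without roots in $\fq$.
Let $f=h/G$ with $\deg h<t$ and $\gcd(h,G)=1$. For $s\ge1$ define
$$\Phi_s:=f+f^p+\dots+f^{p^{s-1}}\in\fq(x)\;.$$
Each summand vanishes at infinity, and at each root of $G$ the last summand
has a pole of higher order than the others. Thus
\begin{equation}\label{denominator}
\Phi_s=\frac{A_s}{G^{p^{s-1}}},\qquad\gcd(A_s,G)=1,\qquad
\deg A_s<t\,p^{s-1}\;,
\end{equation}
and Lemma~\ref{duality} applies to $\Phi_s$ with $\deg B=tp^{s-1}$. To use the
case of equality we need monomials which span modulo a power of $G$. Put
\begin{equation}\label{index set}
\EE:=\{c+p^{s_0}e:\ 0\le c<p^{s_0-1},\ e\in E_1\}\;.
\end{equation}

\begin{lem}\label{lifting}
If $G$ is squarefree and regular, then the monomials $x^e$, $e\in\EE$, span
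$\fq[x]/(G^{p^{s_0-1}})$.
\end{lem}

\begin{proof}
Write $D=p^{s_0-1}$. Since $\fq$ is perfect, any $P\in\fq[x]$ can be written
as
$$P=\sum_{0\le c<D}x^cP_c^{\,D},\qquad P_c\in\fq[x]\;.$$
The ring $\fq[x]/(G)$ is a product of finite fields, so each of its elements
is a $p$-th power. By regularity, there are linear combinations $R_c$ of the
$x^e$, $e\in E_1$, with $P_c\equiv R_c^{\,p}\bmod G$. Then
$$P_c^{\,D}-R_c^{\,pD}=(P_c-R_c^{\,p})^D\equiv0\bmod G^D\;.$$
Hence $P\equiv\sum_cx^cR_c^{\,p^{s_0}}\bmod G^D$, and all exponents on the
right lie in $\EE$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The main step is a lower bound for the weight of a trace word.

\begin{prop}\label{weight}
Let $G$ be monic, squarefree and regular, of degree $t\ge1$ and without roots
in $\fq$. If $\deg h<t$ and $\gcd(h,G)=1$, then
$$
\#\Big\{a\in\fq:\ \Tr\frac{h(a)}{G(a)}\ne0\Big\}\ \ge\
\frac tp\Big(p^{s_0}-\sum_{i=1}^kp^{s_i}\Big)\;.
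$$
\end{prop}

Put $f=h/G$, and let $\tau(a)$ be the trace of $f(a)$ from $\fq$ to the prime
field $\FF_p$. If $\tau(a)\ne0$ then $\Tr f(a)\ne0$, so it suffices to count
the $a$ with $\tau(a)\ne0$. Consider the matrix $T$ over $\fq$ with entries
$$T(e,e'):=\sum_{a\in\fq}\tau(a)\,a^{e+e'},\qquad e,e'\in\EE\;.$$
Each $a$ contributes a matrix of rank at most one, and therefore
\begin{equation}\label{rank and weight}
\#\{a\in\fq:\tau(a)\ne0\}\ge\rank T\;.
\end{equation}
Grouping the terms of the trace according to \eqref{partition} gives
$$
\tau(a)=\sum_{j=0}^{\nu-1}f(a)^{p^j}=\sum_{i=0}^k\Phi_{s_i}(a)^{p^{b_i}}\;.
$$
Accordingly
\begin{equation}\label{splitting}
T=T_0+T_1+\dots+T_k,\qquad
T_i(e,e'):=\sum_{a\in\fq}\Phi_{s_i}(a)^{p^{b_i}}a^{e+e'}\;.
\end{equation}
The block $i=0$ will be chosen longer than the others, and we estimate its
contribution separately.

\subsection{The contribution of the short blocks}
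Since $p^{s_0-1}-1\le(p^{s_0}-1)/2$, every $e\in\EE$ has the form
$$e=\sum_{j=0}^ke_j\,p^{b_j},\qquad0\le e_j\le\frac{p^{s_j}-1}2\;.$$
Rotate the digits of $e$ so that the $i$-th block comes first, by setting
$$
e^{(i)}:=\sum_{j\ge i}e_j\,p^{b_j-b_i}+\sum_{j<i}e_j\,p^{\nu+b_j-b_i}\;.
$$
The rotated blocks again partition the positions $0,\dots,\nu-1$, so that the
values $e_j=p^{s_j}-1$ would make this sum equal to $q-1$. Hence
\begin{equation}\label{half}
0\le e^{(i)}\le\frac{q-1}2\qquad\mbox{for all }e\in\EE,\ 0\le i\le k\;.
\end{equation}
For $a\in\fq$ we have $a^{p^\nu}=a$, and so
$a^e=\big(a^{e^{(i)}}\big)^{p^{b_i}}$. It follows that
$$
T_i(e,e')=S\big(\Phi_{s_i};\,x^{e^{(i)}}x^{e'^{(i)}}\big)^{p^{b_i}}\;.
$$
Applying an automorphism of $\fq$ to the entries of a matrix does not change
its rank. From \eqref{denominator}, \eqref{half} and Lemma~\ref{duality}(ii)
we conclude that
\begin{equation}\label{short}
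\rank T_i\le t\,p^{s_i-1}\;.
\end{equation}

\subsection{The contribution of the long block}
For $i=0$ there is no rotation, and $T_0(e,e')=S(\Phi_{s_0};x^ex^{e'})$. By
Lemma~\ref{lifting}, the monomials $x^e$, $e\in\EE$, span $\fq[x]$ modulo the
denominator of $\Phi_{s_0}$. The case of equality in Lemma~\ref{duality}(ii)
gives
\begin{equation}\label{long}
\rank T_0=t\,p^{s_0-1}\;.
\end{equation}
By \eqref{splitting} we have $\rank T\ge\rank T_0-\sum_{i\ge1}\rank T_i$.
Together with \eqref{rank and weight}, \eqref{short} and \eqref{long}, this
proves Proposition~\ref{weight}. \qed

\subsection{Choosing the blocks}\label{sec:choice}
Assume \eqref{range}, and let $s_0$ be the largest integer such that
\begin{equation}\label{choice}
t\,p^{s_0}(2M)^{r-1}\le q\;.
\end{equation}
Then $s_0<\nu$. By maximality and \eqref{range},
\begin{equation}\label{s0 large}
p^{s_0}>\frac q{p\,t\,(2M)^{r-1}}\ge2pr\,q^{1/r}\;.
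\end{equation}
In particular $s_0>\nu/r$, so that $0<\nu-s_0<(r-1)\nu/r$. We may therefore
write $\nu-s_0=s_1+\dots+s_k$ with
$$1\le k\le r-1,\qquad1\le s_i\le\lceil\nu/r\rceil\;.$$
For this decomposition, \eqref{s0 large} gives
\begin{equation}\label{domination}
\sum_{i=1}^kp^{s_i}\le rp\,q^{1/r}\le\frac12\,p^{s_0}\;,
\end{equation}
while \eqref{size of E} and \eqref{choice} give
\begin{equation}\label{enough}
\#E_M\ge t\;.
\end{equation}

\subsection{Conclusion of the proof}
By \eqref{enough} and Proposition~\ref{irregular}, at most
$q^{\lceil2t/M\rceil}$ elements of $\II_t$ are irregular, and each of these
has a sparse multiple as stated in the theorem.

Let $G\in\II_t$ be regular. Every nonzero $h$ of degree less than $t$ is prime
to $G$. By Proposition~\ref{weight}, \eqref{domination} and \eqref{s0 large},
the word $(\Tr (h(a)/G(a)))_{a\in\fq}$ has weight at least
$$
\frac{t\,p^{s_0}}{2p}>\frac q{2p^2(2M)^{r-1}}\ge\frac q{p^2(2M)^r}\;.
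$$
This is the bound for the minimum distance of the dual. It also shows that
$\KK(\fq,G)=0$, so that $\dim\Gamma(\fq,G)=q-mt$ by
\eqref{dimension formula}. Theorem~\ref{main} is proved. \qed

\subsection{Proof of Corollary~\ref{almost all}}
Take $M=4$. By \eqref{size}, the proportion of exceptions in
Theorem~\ref{main} is at most
$$2t\,q^{\lceil t/2\rceil-t}=2t\,q^{-\lfloor t/2\rfloor}\;.$$
Let $\kappa=\sqrt{\log8}=1.442\ldots$ and
$r=\lceil\kappa^{-1}\sqrt{\log q}\,\rceil$. Then
$q^{1/r}\le e^{\kappa\sqrt{\log q}}$ and $8^r\le8e^{\kappa\sqrt{\log q}}$. As
$\kappa<3/2$, for large $q$ we have $r\ge2$ and
$$
p^2r\,8^rq^{1/r}\le e^{3\sqrt{\log q}},\qquad
p^2\,8^r\le e^{\frac32\sqrt{\log q}}\;.
$$
This gives the first assertion. For the second, take
$r=\lfloor1/\epsilon\rfloor+1$ instead. \qed

\subsection{Proof of Corollary~\ref{random support}}
We may assume that $q$ is large. Put
$$\Delta=e^{2\sqrt{\log q}},\qquad\delta=e^{-\frac32\sqrt{\log q}}\;.$$
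If $n\le mt-\Delta$, then Lemma~\ref{averages}(ii) shows that
$\Gamma(L,G)\ne0$ with probability at most $2q\,2^{-\Delta}=O(1/q)$.

Suppose that $n\ge mt+\Delta$. We choose $L$ by first drawing a uniform subset
$L_0$ of size $mt$, and then adding $n-mt$ further points one at a time. By
\eqref{mean kernel}, for each $L_0$ the mean number of nonzero
$h\in\KK(L_0,G)$ is at most $2mt\le2q$.

Assume that $G$ satisfies the first conclusion of Corollary~\ref{almost all},
and let $h\in\KK(L_0,G)$ be nonzero. The word $\Tr (h(a)/G(a))$ is nonzero at
$\delta q$ or more points of $\fq$, none of them in $L_0$. As long as none of
these points has been drawn, the next point is one of them with probability at
least $\delta$. Thus $h\in\KK(L,G)$ with probability at most
$e^{-\delta\Delta}$. Altogether, $\KK(L,G)\ne0$ with probability at most
$$2t\,q^{-\lfloor t/2\rfloor}+2q\,e^{-\delta\Delta}=O(1/q)\;,$$
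because $\delta\Delta=e^{\frac12\sqrt{\log q}}\ge2\log q$. The corollary now
follows from \eqref{dimension formula}. \qed

\section{An explicit family}\label{sec:explicit}

In the proof of Theorem~\ref{main}, averaging served only to show that $G$ is
regular. This can be checked directly when the roots of $G$ form a geometric
progression, by the Vandermonde argument familiar from the BCH bound. Let
$\beta\in\FF_{q^2}^*$ have order $q+1$, and for even $t$ set
$$
G_t(x):=\prod_{\substack{|j|<t\\ j\ \mathrm{odd}}}(x-\beta^j)
=\prod_{\substack{0<j<t\\ j\ \mathrm{odd}}}
\big(x^2-(\beta^j+\beta^{-j})x+1\big)\;.
$$
Since $\beta^q=\beta^{-1}$, this polynomial of degree $t$ has coefficients in
$\fq$.

\begin{thm}\label{explicit}
Suppose that $t$ is even and satisfies \eqref{range} for some $r,M\ge2$. Then
$$\dim\Gamma(\fq,G_t)=q-mt\;.$$
In particular, if $q$ is large in terms of $p$, this holds for all even $t$
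with $2\le t\le q\,e^{-3\sqrt{\log q}}$.
\end{thm}

\begin{proof}
We have $2t<q+1$. Hence the roots $\beta^j$ are distinct, and none of them
lies in $\fq$, since $\beta^{jq}=\beta^{-j}\ne\beta^j$.

Choose the blocks as in \S\ref{sec:choice}. By \eqref{enough} there is a set
$F\subseteq E_M\subseteq E_1$ with $t$ elements. These are less than $q/2$, so
the elements $\beta^{2e}$, $e\in F$, are distinct. Writing $j=1-t+2i$ with
$0\le i<t$, we see that the value of $x^e$ at the root $\beta^j$ is
$$\beta^{(1-t)e}\,(\beta^{2e})^i\;.$$
Up to a nonzero factor for each $e\in F$, these values form an invertible
Vandermonde matrix. The monomials $x^e$, $e\in F$, are therefore a basis of
$\fq[x]/(G_t)$. Thus $G_t$ is regular, and so are its divisors.

Let $h\ne0$ have degree less than $t$, and write $h/G_t=h_1/B$ in lowest terms
with $B$ monic. Then $B$ divides $G_t$ and $\deg B>\deg h_1\ge0$. By
Proposition~\ref{weight} applied to $B$, together with \eqref{domination}, the
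trace of $h/G_t$ does not vanish identically on $\fq$. Hence
$\KK(\fq,G_t)=0$, and \eqref{dimension formula} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S. Bezzateev and N. Shekhunova,
\emph{Chain of separable binary Goppa codes and their minimal distance},
arXiv:0707.4083.

\bibitem{CX} R. Cramer and C. Xing,
\emph{An improvement to the Hasse--Weil bound and applications to character
sums, cryptography and coding}, Adv. Math. 309 (2017), 238--253.

\bibitem{Delsarte} P. Delsarte,
\emph{On subfield subcodes of modified Reed--Solomon codes},
IEEE Trans. Inform. Theory 21 (1975), 575--576.

\bibitem{DCCXL} S. Dong, H. Chen, Y. Chen, Z. Xie and C. Li,
\emph{A criterion to determine true minimum distances of Goppa codes},
arXiv:2607.23139.

\bibitem{FR} G.-L. Feng and T. R. N. Rao,
\emph{Decoding algebraic-geometric codes up to the designed minimum distance},
IEEE Trans. Inform. Theory 39 (1993), 37--45.

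\bibitem{Goppa} V. D. Goppa,
\emph{A new class of linear correcting codes},
Problemy Peredachi Informatsii 6 (1970), no. 3, 24--30.

\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang,
\emph{A generalization of an addition theorem of Kneser},
J. Number Theory 97 (2002), 1--9.

\bibitem{KL} T. Kaufman and S. Lovett,
\emph{New extension of the Weil bound for character sums with applications to
coding}, Proc. 52nd IEEE Symposium on Foundations of Computer Science (2011),
788--796.

\bibitem{vLW} J. H. van Lint and R. M. Wilson,
\emph{On the minimum distance of cyclic codes},
IEEE Trans. Inform. Theory 32 (1986), 23--40.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane,
\emph{The Theory of Error-Correcting Codes}, North-Holland, Amsterdam, 1977.

\bibitem{McE} R. J. McEliece,
\emph{A public-key cryptosystem based on algebraic coding theory},
DSN Progress Report 42-44 (1978), 114--116.

\bibitem{MT} R. Mora and J.-P. Tillich,
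\emph{On the dimension and structure of the square of the dual of a Goppa
code}, arXiv:2111.13038.

\bibitem{MM} C. J. Moreno and O. Moreno,
\emph{Exponential sums and Goppa codes. I},
Proc. Amer. Math. Soc. 111 (1991), 523--531.

\bibitem{Rodier} F. Rodier,
\emph{On the dimension of Goppa codes},
Appl. Algebra Engrg. Comm. Comput. 3 (1992), 263--267.

\bibitem{Veron1} P. V\'eron,
\emph{Goppa codes and trace operator},
IEEE Trans. Inform. Theory 44 (1998), 290--294.

\bibitem{Veron2} P. V\'eron,
\emph{Proof of conjectures on the true dimension of some binary Goppa codes},
Des. Codes Cryptogr. 36 (2005), 317--325.

\bibitem{vdV1} M. van der Vlugt,
\emph{The true dimension of certain binary Goppa codes},
IEEE Trans. Inform. Theory 36 (1990), 397--398.

\bibitem{vdV2} M. van der Vlugt,
\emph{On the dimension of trace codes},
IEEE Trans. Inform. Theory 37 (1991), 196--199.

\end{thebibliography}

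\end{document}
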